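\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{cla1}{Claim 1}
\newtheorem*{cla2}{Claim 2}
\newenvironment{claimproof}{\par\noindent{\em Proof of claim.}}{\hfill$\diamond$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\HS}{\operatorname{HS}}

\begin{document}

\title[Oriented trees and bounded width]
{Oriented trees with Taylor polymorphisms have bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented tree is a digraph obtained by directing the edges of a finite tree. In connection with a question of Hell, Ne\v set\v ril and Zhu, Bul\'in conjectured that every oriented tree with a Taylor polymorphism has bounded width.

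We prove this conjecture. In fact, we show that the variety generated by the algebra of idempotent polymorphisms of an oriented tree never contains a non-trivial affine algebra. This remains true if we add unary relations and sets of edges as further relations, and if we allow one unbalanced cycle in each component. As a consequence, the homomorphism problem of an oriented tree is either solvable by local consistency checking or NP-complete, and one can tell in polynomial time which case of the classification applies.
\end{abstract}

\keywords{oriented tree; polymorphism; connectivity; bounded width; constraint satisfaction}

\maketitle

\section{Introduction}

This article concerns homomorphisms into oriented trees. We begin with the notions that are needed to state the problem.

Algebras are written as $\alg A,\alg B,\dots$, relational structures and digraphs as $\rel A,\rel B,\dots$, and their base sets as $A,B,\dots$. Every relational structure is finite and has finitely many relations. The problem $\CSP(\rel A)$ asks whether an input structure has a homomorphism to $\rel A$. We say that $\rel A$ has {\em bounded width} if the negative instances of this problem are recognized by a Datalog program, that is, by local consistency checking. A structure is a {\em core} if all of its endomorphisms are bijective. Each structure $\rel A$ retracts onto a core, which is unique up to isomorphism and has the same CSP as $\rel A$.

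A {\em polymorphism} of $\rel A$ is a homomorphism from a finite power of $\rel A$ to $\rel A$. By {\em the algebra of $\rel A$} we mean the algebra on $A$ whose basic operations are the idempotent polymorphisms of $\rel A$. A {\em Taylor polymorphism} is an idempotent polymorphism satisfying a set of linear identities that no projection of a two-element set satisfies. The first item of the following theorem is due to Bulatov, Jeavons and Krokhin. In the second item, necessity was proved by Larose and Z\'adori, and sufficiency by Barto and Kozik.

\begin{theorem}[\cite{BJK,LZ,BK}]\label{background}
Let $\rel A$ be a core.
\begin{enumerate}
\item If $\rel A$ has no Taylor polymorphism, then $\CSP(\rel A)$ is NP-complete.
\item $\rel A$ has bounded width if and only if the algebra of $\rel A$ generates a congruence meet-semidistributive variety.
\end{enumerate}
\end{theorem}

By the dichotomy theorem of Bulatov \cite{Bul} and Zhuk \cite{Z20}, $\CSP(\rel A)$ is in P in all cases not covered by item (1). There is a gap between the two items, in which one finds the systems of linear equations over finite fields. Digraphs also occur in this gap, as Atserias showed in \cite{A}. Indeed, every CSP can be encoded by a balanced digraph so that most of its algebraic properties are retained, see \cite{BDJN}.

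Whether oriented trees occur in the gap has been an open problem. Gutjahr, Welzl and Woeginger proved in \cite{GWW} that oriented paths have polynomial-time CSPs, while some oriented trees have NP-complete ones. Hell, Ne\v set\v ril and Zhu studied the complexity and the dualities of oriented trees in \cite{HNZ1,HNZ2}, and raised the question of which trees have bounded treewidth duality. This property is equivalent to bounded width. The gap was later shown to contain no special triads \cite{BKMN} and no special polyads \cite{BB}. The most general result of this kind that we know of is due to Bul\'in. It concerns the {\em special} oriented trees, in which all branching takes place on the top and the bottom level.

\begin{theorem}[\cite{B}]\label{special}
Every special oriented tree with a Taylor polymorphism has bounded width.
\end{theorem}

Bul\'in conjectured in \cite{B} that the word ``special'' can be omitted; see also the survey \cite{L}. Bodirsky, Bul\'in, Starke and Wernthaler supported the conjecture by an exhaustive computer search in \cite{BBSW}. They found that the smallest oriented trees whose cores have no Taylor polymorphism have 20 vertices, and that all smaller ones have bounded width.

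We prove Bul\'in's conjecture for all oriented trees. The proof gives more in two respects. First, it needs no Taylor polymorphism: the algebra of an arbitrary oriented tree generates a variety with no non-trivial affine member. Second, it applies to a larger class of structures, which we call treelike. This class contains the templates of the retraction and list homomorphism problems of oriented forests. It also contains the unbalanced oriented cycles, studied in \cite{HZ,F}, with arbitrary oriented trees attached.

One step of our proof draws on the work of Gyenizse, Mar\'oti and Z\'adori on connectivity in compatible reflexive digraphs. They call two vertices weakly, strongly, or extremely connected if these are joined by an oriented path, by directed paths in both directions, or by a path of double edges, respectively. They showed that important classes of varieties are described by the collapse of these notions.

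\begin{theorem}[\cite{GMZ}, cf. Theorem 3.5 and Corollary 3.6]\label{gmz}
Let $\var V$ be a variety.
\begin{enumerate}
\item $\var V$ is a Hobby-McKenzie variety if and only if the strong and the extreme components agree in all compatible reflexive digraphs in $\var V$.
\item $\var V$ is $n$-permutable for some $n$ if and only if the weak and the extreme components agree in all compatible reflexive digraphs in $\var V$.
\end{enumerate}
\end{theorem}

As in \cite{GMZ}, we extract information from such a collapse by applying it to auxiliary reflexive digraphs defined by walks. The variety of an oriented tree need not be $n$-permutable, so item (2) is not available to us as it stands. We prove a collapse of the same kind for certain individual algebras, namely the minimal preimages of affine algebras. We also factor a compatible digraph repeatedly by a connectivity congruence, which resembles the construction of the radical equivalence in \cite{GMZ}. Our congruence is connectivity by alternating walks. Factoring by it turns an oriented tree into an oriented tree of smaller height, and an induction along these factors handles branching on the intermediate levels.

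Some ingredients have other predecessors. Kazda used essentially the same factor digraph in \cite{K} to prove that Maltsev digraphs have majority polymorphisms. For Taylor algebras, our Lemma \ref{tight} also follows from the absorption theorem of Barto and Kozik \cite{BKabs}. Lemma \ref{centre} plays the role that an absorbing vertex of a bipartite tree plays in Bul\'in's proof of Theorem \ref{special}.

The article is organized as follows. Section 2 contains the definitions, the algebraic results that we quote, and the basic properties of the factor digraph. In Section 3, a sequence of lemmas leads to Theorem \ref{noaffine} on affine algebras. From this we derive Bul\'in's conjecture, see Theorem \ref{main}, and its consequences. Section 4 sums up the results and indicates their limits.

\section{Preliminaries}

All algebras in this article are idempotent and non-empty, and they are finite unless we speak of the members of a variety. Thus constant maps between similar algebras are homomorphisms, and congruence classes are subuniverses. An algebra is {\em non-trivial} if it has at least two elements. We write $\HS(\alg A)$ for the class of homomorphic images of subalgebras of $\alg A$.

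An algebra $\alg Z$ is {\em affine} if there is an abelian group on $Z$ such that $x-y+z$ is a term operation of $\alg Z$ and $\{(a,b,c,d)\colon a-b+c=d\}$ is a subuniverse of $\alg Z^4$. The non-empty subuniverses of an affine algebra are cosets of subgroups. Subalgebras and powers of affine algebras are affine. A {\em weak near-unanimity operation} is an idempotent operation $w$ that satisfies
\[w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).\]
We use the following known facts. Items (1) and (2) are taken from Lemmas 4.2 and 4.5 of \cite{Z21}, and item (3) from \cite{MM}.

\begin{theorem}[\cite{Z21,MM}]\label{quoted}
Let $\alg A$ be a finite idempotent algebra, and $\var V$ the variety generated by $\alg A$.
\begin{enumerate}
\item Every non-trivial finite algebra in $\var V$ has a non-trivial subalgebra that belongs to $\HS(\alg A)$.
\item If no non-trivial algebra in $\HS(\alg A)$ is essentially unary or affine, then $\alg A$ has weak near-unanimity term operations of all arities $n\geq 3$.
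\item If $\alg A$ has weak near-unanimity term operations of all arities $n\geq 3$, then $\var V$ is congruence meet-semidistributive.
\end{enumerate}
\end{theorem}

We write $a\to b$ if $(a,b)$ is an edge of a digraph, and call $a$ the {\em tail} and $b$ the {\em head} of this edge. A {\em walk} is a sequence of vertices $a_0,\dots,a_n$ together with edges $e_1,\dots,e_n$, where each step is specified to be either {\em forward}, with $e_i=(a_{i-1},a_i)$, or {\em backward}, with $e_i=(a_i,a_{i-1})$. Its {\em net length} is the number of forward steps minus the number of backward steps. {\em Weak components} are taken with respect to walks.

A {\em cycle} is a closed walk of positive length in which no edge is repeated, and no vertex is repeated apart from $a_0=a_n$. We identify cycles that have the same edges. Note that loops and double edges are cycles. A cycle is {\em unbalanced} if its net length is not $0$.

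An {\em oriented forest} is a digraph without cycles, and an {\em oriented tree} is a weakly connected oriented forest. An oriented forest has a homomorphism to some directed path $0\to 1\to\dots\to h$, and the least such $h$ is its {\em height}. We fix such a homomorphism and call its values {\em levels}. We write $d(a,b)$ for the distance of $a$ and $b$ in the underlying undirected forest. The {\em branches at} a vertex $o$ are the weak components that remain after $o$ is deleted.

A digraph is {\em treelike} if each of its weak components has at most one cycle, and all of its cycles are unbalanced. A relational structure $\rel A=(A;E,R_1,\dots,R_k)$ is {\em treelike} if $(A;E)$ is a treelike digraph and each $R_i$ is either a unary relation or a subset of $E$. Induced substructures, and hence cores, of treelike structures are treelike. The next observation reduces treelike digraphs to forests.

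\begin{proposition}\label{cover}
If $\rel T$ is a treelike digraph and $\rel P$ is a directed path, then $\rel T\times\rel P$ is an oriented forest.
\end{proposition}
\begin{proof}
Suppose that $\rel T\times\rel P$ has a cycle. Its projection to $\rel P$ is a closed walk, so its net length is $0$. Consider its projection to $\rel T$. An edge of $\rel T\times\rel P$ is determined by its projection to $\rel T$ together with its head, and also by this projection together with its tail. Hence the projected walk, read cyclically, never traverses an edge and then immediately traverses it in the opposite direction. Such a closed walk in $\rel T$ runs around the unique cycle of its component a positive number of times in one direction. So its net length is not $0$, a contradiction.
\end{proof}

A digraph $\rel T$ is a {\em compatible digraph} of an algebra $\alg T$ if its vertex set is $T$ and its edge set $E$ is a subuniverse of $\alg T^2$. Suppose that this is the case and $E\neq\emptyset$. Let $\alg E$ be the subalgebra of $\alg T^2$ on $E$, and let $\zeta$ be the join of the kernels of the two projections $\alg E\to\alg T$. So $\zeta$ is the least equivalence on $E$ that relates edges with a common tail and edges with a common head. We call the classes of the congruence $\zeta$ the {\em zigzags} of $\rel T$, and regard them as subdigraphs of $\rel T$.

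The {\em derived digraph} $\rel T'$ has the zigzags as its vertices, and $K\to L$ holds in $\rel T'$ if the head of some edge of $K$ is the tail of some edge of $L$. The edge set of $\rel T'$ is the image of the subuniverse $\{((a,b),(b,c))\colon a\to b\to c\}$ of $\alg E^2$. Therefore, $\rel T'$ is a compatible digraph of the algebra $\alg T'=\alg E/\zeta$.

\begin{proposition}\label{derived}
Let $\rel T$ be a compatible oriented forest of $\alg T$ with height $h\geq 1$, and let $K$ be a zigzag of $\rel T$.
\begin{enumerate}
\item $K$ is a subtree of $\rel T$. Its tails lie on one level, and its heads lie on the next level.
\item Distinct vertices of $K$ lie in distinct weak components of the digraph $\rel T-K$ obtained by deleting the edges of $K$.
\item $\rel T'$ is an oriented forest of height at most $h-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) is immediate from the definition of $\zeta$. Item (2) holds since $K$ is connected and $\rel T$ has no cycles.

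For (3), assign to each zigzag the level of its tails. This is a homomorphism from $\rel T'$ to the directed path $0\to\dots\to h-1$. In particular, $\rel T'$ has no loops and no double edges. Suppose that $K_1,\dots,K_r$ form a cycle in $\rel T'$, where $r\geq 3$. Let $a$ be a common vertex of $K_1$ and $K_2$, and $b$ a common vertex of $K_r$ and $K_1$. A vertex lies in at most two zigzags, one for its outgoing and one for its incoming edges, so $a\neq b$. But $a$ and $b$ are joined by a walk through $K_2,\dots,K_r$, contrary to (2).
\end{proof}

The set of tails and the set of heads of $K$ are called the two {\em sides} of $K$. Let $X$ be a subset of a side with $|X|\geq 2$. The largest distance in $X$ is an even number $2r$, where $r\geq 1$. Let $o$ be the middle vertex of a path of length $2r$ between two elements of $X$. Every element of $X$ is within distance $r$ of $o$, for otherwise its distance from one end of this path would exceed $2r$. It follows that $o$ depends on $X$ only. We call $o$ the {\em centre} and $r$ the {\em radius} of $X$. The centre is a vertex of $K$, and $X$ meets at least two branches at $o$.

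Now let $\alg S$ be an algebra similar to $\alg T$. We denote by $\Hom(\alg S,\rel T)$ the digraph whose vertices are the homomorphisms $\alg S\to\alg T$, and in which $\varphi\to\psi$ holds if $\varphi(s)\to\psi(s)$ in $\rel T$ for all $s\in S$. An edge $e=(\varphi,\psi)$ of this digraph yields a homomorphism $\bar e\colon\alg S\to\alg T'$, where $\bar e(s)$ is the zigzag that contains the edge $(\varphi(s),\psi(s))$. The following properties of this construction will be used throughout.

\begin{proposition}\label{walks}
Let $\rel T$ be a compatible oriented forest of $\alg T$.
\begin{enumerate}
\item If $e=(\varphi,\psi)$ is an edge of $\Hom(\alg S,\rel T)$, then $\ker\varphi\subseteq\ker\bar e$ and $\ker\psi\subseteq\ker\bar e$.
\item If $e_1,\dots,e_n$ are the edges of a walk in $\Hom(\alg S,\rel T)$, then $\bar e_1,\dots,\bar e_n$ becomes a walk in $\Hom(\alg S,\rel T')$ when consecutive repetitions are removed.
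\item Let $\varphi,\psi\colon\alg S\to\alg T$ be homomorphisms, each with range in a side of the same zigzag $K$. Let $\ell\geq 0$ be even if these two sides are equal, and odd otherwise. Then
\[\{(s,t)\in S^2\colon d(\varphi(s),\psi(t))\leq\ell\}\]
is a subuniverse of $\alg S^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) holds since the zigzag of an edge is determined by its tail, and also by its head.

For (2), consider two consecutive steps. If they have opposite directions, then $e_i$ and $e_{i+1}$ have a common tail or a common head, so $\bar e_i=\bar e_{i+1}$. If both are forward, then $\bar e_i\to\bar e_{i+1}$. If both are backward, then $\bar e_{i+1}\to\bar e_i$.

For (3), suppose that the values of $\varphi$ are tails of $K$; the other case is dual. Let $W$ be the set of pairs $(a,b)\in T^2$ such that there is a walk of length $\ell$ from $a$ to $b$ whose steps are alternately forward and backward, beginning with a forward step. As $\rel T$ is compatible, $W$ is a subuniverse of $\alg T^2$. Every walk in $K$ is alternating, and can be lengthened by $2$ by going back and forth along an edge. Hence $d(\varphi(s),\psi(t))\leq\ell$ holds if and only if $(\varphi(s),\psi(t))\in W$. So the relation in (3) is the preimage of $W$ under a homomorphism $\alg S^2\to\alg T^2$.
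\end{proof}

\section{Main results}

We call an algebra $\alg S$ {\em tight} if every weakly connected compatible reflexive digraph of $\alg S$ is complete, that is, has edge set $S^2$. This is the collapse of connectivity notions that drives our proof. We first show how tight algebras arise from affine ones. Then we study walks of homomorphisms from a tight algebra to a forest. These walks turn out to be too restricted to define a linear equation.

\begin{lemma}\label{tight}
Let $\pi$ be a homomorphism from $\alg S$ onto an affine algebra $\alg Z$. If $\pi$ maps no proper subalgebra of $\alg S$ onto $\alg Z$, then $\alg S$ is tight.
\end{lemma}
\begin{proof}
Consider a weakly connected compatible reflexive digraph of $\alg S$. For $s\in S$, let $N(s)=\{t\colon s\to t\}$. By idempotence, $N(s)$ is a subuniverse of $\alg S$, and it contains $s$. Hence $\pi(N(s))=\pi(s)+H_s$ for a subgroup $H_s$ of $Z$.

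Let $m$ be a term that acts on $Z$ as $x-y+z$. For $a,b,c\in S$ we have $N(m(a,b,c))\supseteq m(N(a),N(b),N(c))$, and therefore
\begin{equation}\label{sum}
H_{m(a,b,c)}\supseteq H_a+H_b+H_c.
\end{equation}
Choose $a$ so that $|H_a|$ is as large as possible. By \eqref{sum}, $H_b\subseteq H_a$ for all $b\in S$. Thus $\pi(c)-\pi(b)\in H_a$ for every edge $b\to c$. Since the digraph is weakly connected and $\pi$ is onto, $H_a=Z$.

Let $C=\{s\in S\colon \pi(N(s))=Z\}$. This set is a subuniverse. Indeed, let $f$ be a basic operation, $s_1,\dots,s_k\in C$ and $z\in Z$. Choose $t_i\in N(s_i)$ with $\pi(t_i)=z$. Then $f(t_1,\dots,t_k)$ lies in $N(f(s_1,\dots,s_k))$, and $\pi$ maps it to $z$.

By \eqref{sum}, $C$ contains $m(a,a,b)$ for every $b\in S$, and $\pi(m(a,a,b))=\pi(b)$. So $\pi(C)=Z$, and $C=S$ by our assumption. This says that $\pi$ maps each of the subuniverses $N(s)$ onto $Z$. Using the assumption again, we get $N(s)=S$ for all $s\in S$.
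\end{proof}

In the next two lemmas, $\alg S$ is a tight algebra and $\rel T$ is a compatible oriented forest of an algebra $\alg T$ similar to $\alg S$. If a non-constant homomorphism $\alg S\to\alg T$ has its range in a side of a zigzag, then by its centre and radius we mean those of its range. We begin with what happens within a single zigzag.

\begin{lemma}\label{centre}
Let $e=(\varphi,\psi)$ be an edge of $\Hom(\alg S,\rel T)$ such that $\bar e$ is constant.
\begin{enumerate}
\item If $\varphi$ is non-constant with centre $o$ and radius $r$, then $d(\varphi(s),o)=r$ for all $s\in S$. The same holds for $\psi$.
\item If $\varphi$ and $\psi$ are both non-constant, then they have the same centre.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\bar e$ is constant, the ranges of $\varphi$ and $\psi$ lie in the two sides of one zigzag.

For (1), define a digraph on $S$ by
\[s\to t\iff d(\varphi(s),\varphi(t))\leq 2r-2.\]
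It is reflexive, it is compatible by Proposition \ref{walks}(3), and it is not complete. Suppose that $d(\varphi(s_0),o)<r$ for some $s_0$. The values of $\varphi$ lie on one level, so their distances from $o$ have the same parity. Hence $d(\varphi(s_0),o)\leq r-2$, and $s_0\to t$ for all $t\in S$. Then the digraph is weakly connected, contrary to the tightness of $\alg S$. The proof for $\psi$ is the same.

For (2), let $o,o'$ be the centres and $r,r'$ the radii of $\varphi,\psi$, and suppose that $o\neq o'$. Put $D=r+d(o,o')+r'$, so $D\geq 3$. Let $P$ be the branch at $o$ that contains $o'$, and $P'$ the branch at $o'$ that contains $o$. By (1), for all $s,t\in S$,
\begin{equation}\label{dist}
\begin{aligned}
d(\varphi(s),\psi(t))&=D &&\text{if $\varphi(s)\notin P$ and $\psi(t)\notin P'$},\\
d(\varphi(s),\psi(t))&\leq D-2 &&\text{otherwise.}
\end{aligned}
\end{equation}
The first case occurs, since the range of $\varphi$ meets two branches at $o$ and the range of $\psi$ meets two branches at $o'$. In particular, $D$ is odd. Define a digraph on $S$ by
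\[s\to t\iff d(\varphi(s),\psi(t))\leq D-2.\]
It is compatible by Proposition \ref{walks}(3), and it is not complete. It is reflexive, because $d(\varphi(s),\psi(s))=1$.

Fix $s_0\in S$. As $s_0\to s_0$, we see from \eqref{dist} that $\varphi(s_0)\in P$ or $\psi(s_0)\in P'$. In the first case, $s_0\to t$ for all $t$. In the second case, $t\to s_0$ for all $t$. So the digraph is weakly connected, which again contradicts tightness.
\end{proof}

Thus a walk of non-constant homomorphisms cannot reach its centre while it stays in one zigzag. The next lemma shows that leaving the zigzag does not help. This is where the derived digraphs are used.

\begin{lemma}\label{avoid}
Let $\varphi_0,\dots,\varphi_n$ be a walk in $\Hom(\alg S,\rel T)$ with edges $e_1,\dots,e_n$, where $n\geq 1$ and $\varphi_1,\dots,\varphi_n$ are non-constant.
\begin{enumerate}
\item If $\bar e_1$ is constant and $o$ is the centre of $\varphi_1$, then $o$ is not in the range of any of $\varphi_1,\dots,\varphi_n$.
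\item If $\varphi_0$ is constant with value $o$, then $o$ is not in the range of any of $\varphi_1,\dots,\varphi_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe that (1) implies (2). Indeed, if $\varphi_0$ is constant with value $o$, then $\bar e_1$ is constant by Proposition \ref{walks}(1). Moreover, the range of $\varphi_1$ consists of at least two neighbours of $o$, so its centre is $o$.

We use induction on the height of $\rel T$. In height $0$ there are no edges, and there is nothing to prove. So let the height be positive. By Proposition \ref{derived}(3), we may assume that (2) holds for $\rel T'$. We prove (1) for $\rel T$.

Let $K$ be the value of $\bar e_1$. Call an index $i\in\{1,\dots,n\}$ {\em good} if $\bar e_i$ is constant with value $K$ and the centre of $\varphi_i$ is $o$. So $1$ is good. Let $i$ be a good index, and let $j$ be the largest index with $i\leq j\leq n$ such that $\bar e_{i+1},\dots,\bar e_j$ are all non-constant; here $j=i$ is allowed. It suffices to show that $o$ is not in the range of any of $\varphi_i,\dots,\varphi_j$, and that $j+1$ is good if $j<n$. For $s\in S$, let $C_s$ be the weak component of $\rel T-K$ that contains $\varphi_i(s)$.

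\begin{cla1}
If $i\leq k\leq j$ and $s\in S$, then $\varphi_k(s)\in C_s$ and $\varphi_k(s)\neq o$.
\end{cla1}
\begin{claimproof}
If $j>i$, then by Proposition \ref{walks}(2) the sequence $\bar e_i,\bar e_{i+1},\dots,\bar e_j$ yields a walk in $\Hom(\alg S,\rel T')$. Its first vertex is constant with value $K$, and its other vertices are non-constant. By (2) for $\rel T'$, the zigzag $K$ is not a value of any of $\bar e_{i+1},\dots,\bar e_j$. Hence the walk $\varphi_i(s),\dots,\varphi_j(s)$ in $\rel T$ uses no edge of $K$, and so it stays in $C_s$. This is trivially true for $j=i$ as well.

By Proposition \ref{derived}(2), the only vertex of $K$ in $C_s$ is $\varphi_i(s)$. The centre $o$ is a vertex of $K$, and $\varphi_i(s)\neq o$ by Lemma \ref{centre}(1). Therefore $o\notin C_s$.
\end{claimproof}

\begin{cla2}
If $j<n$, then $j+1$ is good.
\end{cla2}
\begin{claimproof}
By the choice of $j$, the map $\bar e_{j+1}$ is constant. Let $L$ be its value. The subtree $L$ contains $\varphi_j(s)$ for every $s$, so by Claim 1 it meets every $C_s$. As $\varphi_i$ is non-constant, there are at least two different components among the $C_s$. Hence $L$ contains an edge of $K$, that is, $L=K$.

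Now $\varphi_j(s)$ is a vertex of $K$ in $C_s$, so $\varphi_j(s)=\varphi_i(s)$ for all $s$. Thus the centre of $\varphi_j$ is $o$. By Lemma \ref{centre}(2), applied to $e_{j+1}$, the centre of $\varphi_{j+1}$ is also $o$.
\end{claimproof}

The two claims complete the proof of (1).
\end{proof}

\begin{corollary}\label{kernels}
Let $\alg S$ be a tight algebra, and let $\rel T$ be a compatible treelike digraph of an algebra $\alg T$ similar to $\alg S$. If $\varphi_0,\dots,\varphi_n$ is a walk of non-constant homomorphisms in $\Hom(\alg S,\rel T)$, then
\[\ker\varphi_0\vee\dots\vee\ker\varphi_n\neq S^2.\]
\end{corollary}
\begin{proof}
First let $\rel T$ be an oriented forest. We use induction on its height. The statement is trivial if $n=0$, and this covers height $0$. So let $n\geq 1$, and let $e_1,\dots,e_n$ be the edges of the walk.

Suppose that $\bar e_1,\dots,\bar e_n$ are all non-constant. By Proposition \ref{walks}(2) and the induction hypothesis for $\rel T'$, the join of their kernels is not $S^2$. By Proposition \ref{walks}(1), this join contains $\ker\varphi_i$ for every $i$, and we are done.

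Suppose now that some $\bar e_k$ is constant, and let $o$ be the centre of $\varphi_k$. We apply Lemma \ref{avoid}(1) to the two walks
\[\varphi_{k-1},\varphi_k,\varphi_{k+1},\dots,\varphi_n\quad\text{and}\quad\varphi_{k-1},\varphi_k,\varphi_{k-1},\dots,\varphi_0,\]
both of which begin with the edge $e_k$. We find that $o$ is not in the range of any $\varphi_i$. Hence, for each $s\in S$, the vertices $\varphi_0(s),\dots,\varphi_n(s)$ lie in a single branch at $o$, which we denote by $\chi(s)$. The equivalence $\ker\chi$ contains every $\ker\varphi_i$. It is not $S^2$, since the range of $\varphi_k$ meets two branches at its centre.

Finally, let $\rel T$ be any treelike digraph. Let $\rel P$ be the directed path $0\to\dots\to 2n$. It is a compatible digraph of the algebra $\alg P$, similar to $\alg T$, in which every basic operation is the first projection. By Proposition \ref{cover}, $\rel T\times\rel P$ is a compatible oriented forest of $\alg T\times\alg P$. Let $\ell_i$ be the net length of the initial segment $\varphi_0,\dots,\varphi_i$ of our walk. The homomorphisms $s\mapsto(\varphi_i(s),n+\ell_i)$ form a walk in $\Hom(\alg S,\rel T\times\rel P)$, and they have the same kernels as the $\varphi_i$. So the forest case applies.
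\end{proof}

We now show that the preceding corollary leaves no room for linear equations.

\begin{theorem}\label{noaffine}
Let $\rel A$ be a treelike structure, and $\alg A$ the algebra of $\rel A$. Then the variety generated by $\alg A$ contains no non-trivial affine algebra.
\end{theorem}
\begin{proof}
Suppose the contrary. The variety is locally finite, so it contains a finite non-trivial affine algebra. By Theorem \ref{quoted}(1), some subalgebra $\alg B$ of $\alg A$ has a homomorphism $\pi$ onto a non-trivial affine algebra $\alg Z$. Choose $\alg B$, $\pi$ and $\alg Z$ with $|B|$ minimal. Since subalgebras of $\alg Z$ are affine, $\pi$ is constant on every proper subuniverse of $\alg B$.

As $\alg Z$ is affine and $\{0\}$ is a subuniverse of $\alg Z$, the relation
\[R=\{(a,b,c)\in B^3\colon \pi(a)+\pi(b)=\pi(c)\}\]
is a subuniverse of $\alg A^3$. List its elements as $(x_i,y_i,z_i)$, $1\leq i\leq n$, and put $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$ and $z=(z_1,\dots,z_n)$. The $n$-ary idempotent polymorphisms of $\rel A$ form a subalgebra $\alg F$ of $\alg A^{A^n}$. For every $f\in F$, we have $(f(x),f(y),f(z))\in R$, and so
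\begin{equation}\label{eq}
\pi(f(x))+\pi(f(y))=\pi(f(z)).
\end{equation}
Since $F$ contains the projections, the homomorphism
\[f\mapsto\big(\pi(f(x)),\pi(f(y))\big)\]
maps $\alg F$ onto the affine algebra $\alg Z^2$. Let $\alg S$ be a minimal subalgebra of $\alg F$ that is still mapped onto $\alg Z^2$. By Lemma \ref{tight}, $\alg S$ is tight.

Let $\rel T=(A;E)$ be the treelike digraph of $\rel A$; it is a compatible digraph of $\alg A$. For $v\in A^n$, let $\varphi_v\colon\alg S\to\alg A$ be the homomorphism $f\mapsto f(v)$. If $u\to v$ in $\rel T^n$, then $\varphi_u\to\varphi_v$ in $\Hom(\alg S,\rel T)$. Let $V$ be the set of those $v\in A^n$ for which $\varphi_v$ is non-constant. Clearly $x,y\in V$. Let $U$ be the weak component of $x$ in the subdigraph of $\rel T^n$ induced by $V$.

\begin{cla1}
$y\in U$.
\end{cla1}
\begin{claimproof}
For $f,g\in S$, let $h$ be the operation that agrees with $f$ on $U$ and with $g$ outside $U$. We check that $h\in F$. Each value of $h$ is the corresponding value of $f$ or of $g$, so $h$ is idempotent and preserves the unary relations of $\rel A$. Every other relation $Q$ of $\rel A$ is contained in $E$. Let $u,v\in A^n$ be coordinatewise related by $Q$. Then $u\to v$ in $\rel T^n$. If neither of $u,v$ is in $U$, then $(h(u),h(v))=(g(u),g(v))\in Q$. If one of them is in $U$, then the other one is in $U$ or outside $V$. Since $f$ and $g$ agree outside $V$, in this case $(h(u),h(v))=(f(u),f(v))\in Q$. Thus $h\in F$.

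Suppose that $y\notin U$. Then $h(x)=f(x)$ and $h(y)=g(y)$. If $z\in U$, then $h(z)=f(z)$, and comparing \eqref{eq} for $h$ and $f$ gives $\pi(g(y))=\pi(f(y))$. If $z\notin U$, then $h(z)=g(z)$, and comparing \eqref{eq} for $h$ and $g$ gives $\pi(f(x))=\pi(g(x))$. As $f,g\in S$ were arbitrary, $\pi\varphi_y$ or $\pi\varphi_x$ is constant. This is impossible, because $\alg S$ is mapped onto $\alg Z^2$.
\end{claimproof}

By Claim 1, $\varphi_x$ and $\varphi_y$ are joined by a walk of non-constant homomorphisms in $\Hom(\alg S,\rel T)$. So by Corollary \ref{kernels}, the congruence
\[\mu=\ker\varphi_x\vee\ker\varphi_y\]
of $\alg S$ is different from $S^2$.

\begin{cla2}
If a proper subuniverse $X$ of $\alg S$ is a union of $\mu$-classes, then $\pi\varphi_x$ and $\pi\varphi_y$ are constant on $X$.
\end{cla2}
\begin{claimproof}
The set $X$ is a union of classes of $\ker\varphi_x$, and $X\neq S$. Hence $\varphi_x(X)$ is properly contained in $\varphi_x(S)$, which is a subset of $B$. So $\varphi_x(X)$ is a proper subuniverse of $\alg B$, and $\pi$ is constant on it. The same argument applies to $\varphi_y$.
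\end{claimproof}

Each $\mu$-class is a proper subuniverse of $\alg S$. So by Claim 2, $\pi\varphi_y$ is constant on each $\mu$-class. Hence the proper subuniverse
\[X=\{f\in S\colon \pi(f(y))=0\}\]
is a union of $\mu$-classes. By Claim 2 again, $\pi\varphi_x$ is constant on $X$. But $\alg S$ is mapped onto $\alg Z^2$, so $\pi\varphi_x$ takes every value of $Z$ on $X$. This contradiction finishes the proof.
\end{proof}

For oriented trees, the implication $(1)\Rightarrow(4)$ in the following theorem yields Bul\'in's conjecture.

\begin{theorem}\label{main}
For any treelike structure $\rel A$, and in particular for any oriented tree, the following are equivalent.
\begin{enumerate}
\item $\rel A$ has a Taylor polymorphism.
\item $\rel A$ has weak near-unanimity polymorphisms of all arities $n\geq 3$.
\item The algebra of $\rel A$ generates a congruence meet-semidistributive variety.
\item The expansion of $\rel A$ by all one-element unary relations has bounded width.
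\end{enumerate}
If these conditions hold, then $\rel A$ has bounded width.
\end{theorem}
\begin{proof}
Let $\alg A$ be the algebra of $\rel A$. If (1) holds, then no non-trivial algebra in $\HS(\alg A)$ is essentially unary, since the term operations of an essentially unary idempotent algebra are projections. By Theorem \ref{noaffine}, none of them is affine. So $(1)\Rightarrow(2)$ follows from Theorem \ref{quoted}(2), and $(2)\Rightarrow(3)$ from Theorem \ref{quoted}(3). Congruence meet-semidistributive varieties have Taylor terms, see \cite{HM}, so $(3)\Rightarrow(1)$.

The expansion in (4) is a core whose algebra is $\alg A$. Hence $(3)\Leftrightarrow(4)$ by Theorem \ref{background}(2). The last statement holds because $\rel A$ is a reduct of this expansion.
\end{proof}

The theorem yields a dichotomy for treelike structures that does not depend on the algorithms of \cite{Bul,Z20}.

\begin{corollary}\label{dichotomy}
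Let $\rel A$ be a treelike structure. If the core of $\rel A$ has a Taylor polymorphism, then $\rel A$ has bounded width, and $\CSP(\rel A)$ is solved by singleton arc consistency. Otherwise, $\CSP(\rel A)$ is NP-complete. For an oriented tree given as input, one can decide in polynomial time which of the two cases holds.
\end{corollary}
\begin{proof}
The core of $\rel A$ is treelike and has the same CSP as $\rel A$. So the dichotomy follows from Theorem \ref{main} and Theorem \ref{background}(1). Singleton arc consistency solves the CSP of every structure of bounded width, by Kozik's theorem \cite{Ko}.

The existence of a homomorphism from an oriented forest to a digraph can be decided in polynomial time by dynamic programming. Starting from the input tree, we delete a vertex whenever the current forest has a homomorphism to the forest that remains. When this is no longer possible, we have the core. By Theorem \ref{main} and Theorem \ref{background}(2), the core has a Taylor polymorphism if and only if it has bounded width. Whether a given core has bounded width can be decided in polynomial time, see \cite{Ba16,CL}.
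\end{proof}

Stronger Maltsev conditions also collapse for treelike structures. Item (2) below is the analogue of a theorem of Mar\'oti and Z\'adori on finite reflexive digraphs \cite{MZ}.

\begin{corollary}\label{higher}
Let $\rel A$ be a treelike structure, and $\var V$ the variety generated by the algebra of $\rel A$.
\begin{enumerate}
\item $\var V$ is congruence join-semidistributive if and only if the strong and the extreme components agree in all compatible reflexive digraphs in $\var V$.
\item $\var V$ is congruence modular if and only if $\rel A$ has a near-unanimity polymorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite{KK}, a variety is congruence join-semidistributive if and only if it is both Hobby-McKenzie and congruence meet-semidistributive. Hobby-McKenzie varieties have Taylor terms, so for $\var V$ the first property implies the second by Theorem \ref{main}. Now (1) follows from Theorem \ref{gmz}(1).

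If $\var V$ is congruence modular, then it has a Taylor term, so it is congruence meet-semidistributive by Theorem \ref{main}. A modular meet-semidistributive lattice is distributive. By Barto's theorem \cite{Ba13}, a finite structure with finitely many relations whose polymorphisms generate a congruence distributive variety has a near-unanimity polymorphism. We apply this to the expansion of $\rel A$ by all one-element unary relations. Conversely, a near-unanimity term implies congruence distributivity.
\end{proof}

\section{Conclusion}

We have shown that the algebra of an oriented tree has no non-trivial affine algebra in its variety. Hence, for oriented trees, having a Taylor polymorphism implies bounded width, as Bul\'in conjectured. Unless $\mathrm{P}=\mathrm{NP}$, the oriented trees with a polynomial-time homomorphism problem are therefore exactly those with bounded treewidth duality, and they can be recognized in polynomial time. The equivalence of tractability and bounded width extends to the retraction and list versions of the problem, and to digraphs with one unbalanced cycle in each component.

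Some restriction on cycles is necessary. Applied to linear equations, the construction of \cite{BDJN} gives a balanced digraph that has a Taylor polymorphism but does not have bounded width. We have not treated digraphs with a single balanced cycle. Our argument does not cover them, since Corollary \ref{kernels} fails for the alternating cycle of length $4$.

\end{document}
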